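\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\insp}{\mathsf{in}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}

\title[Topological inspection number at most three]{A Short Proof of the Classification of Graphs\\ with Topological Inspection Number at Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A searcher inspects $k$ vertices of a graph per turn, trying to catch an invisible intruder who moves along at most one edge between inspections. Bernshteyn and Lee characterized the graphs that have arbitrarily fine subdivisions on which $k=3$ suffices, both by forbidden subgraphs and by generalized series-parallel decompositions. We give a short, self-contained proof of their theorem. One inequality excludes all three forbidden families, greedy merging produces the decomposition, and a search that is symmetric under time reversal handles the parallel and branch operations together.
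\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges. We are concerned with the following pursuit-evasion game.

\begin{defn}[Inspection number]
An intruder hides at a vertex of a graph $G$. On each turn a searcher inspects at most $k$ vertices, and she wins if the intruder is at one of them. If he is not, he may stay put or move to a neighbor, unseen. The \textbf{inspection number} $\insp(G)$ is the least $k$ for which some finite sequence of inspections is certain to catch him.
\end{defn}

This parameter was introduced by Bernshteyn and Lee \cite{BL}. If the intruder is obliged to move, one obtains the Hunters and Rabbit game studied by Britnell and Wildon \cite{BW}, Haslegrave \cite{Has}, and Abramovskaya, Fomin, Golovach, and Pilipczuk \cite{AFGP}. Althoetmar, Schade, and Sch\"urenberg \cite{ASS}, who call $\insp(G)$ the firefighter number, proved that computing it is NP-hard. Ben-Ameur and Maddaloni \cite{BM} showed that the decision problem is PSPACE-complete. Sch\"urenberg and Stahlberg \cite{SS} consider a variant in which the searcher assigns travel times to the edges.

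Subdividing edges can raise or lower the inspection number, which led Bernshteyn and Lee to a limiting version of it.

\begin{defn}[Topological inspection number]
An \textbf{$\ell$-subdivision} of $G$ is obtained by replacing every edge with a path of length at least $\ell$. The \textbf{topological inspection number} $\insp_t(G)$ is the least $k$ such that, for every $\ell$, some $\ell$-subdivision $H$ of $G$ has $\insp(H)\le k$.
\end{defn}

Their main result is the following classification, whose terms are defined in Section~\ref{sec:defs}.

\begin{theo}[{Bernshteyn--Lee \cite[Theorem 6.6]{BL}}]\label{theo:main}
For a connected graph $G$ with at least two vertices, these three conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\insp_t(G)\le 3$;
\item no subgraph of $G$ belongs to $\F_1\cup\F_2\cup\F_3$;
\item $G$ has a simple generalized series-parallel decomposition.
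\end{enumerate}
\end{theo}

As far as we know, the only previous proof is the original one, in Sections 7--9 of \cite{BL}. We prove the same cycle of implications and shorten each step. The only outside results we use are Menger's theorem and the tree structure of blocks.

For $(1)\Rightarrow(2)$, the original proof has separate case analyses for $\F_1$ and for $\F_2\cup\F_3$. We derive all three families from one inequality, Lemma~\ref{lem:half}. Counting sets with small boundary, and adjusting the length of a pendant path, are ideas from \cite{BL}. We use the sharper form of the counting criterion found in \cite{ASS}.

For $(2)\Rightarrow(3)$, the original proof builds a series-parallel decomposition of a block, locates its smallest complex part, rebuilds the decomposition around that part, and then reassembles the blocks. We start from single edges and merge pieces for as long as possible, in the manner of the classical series-parallel reductions \cite{Duf}. If more than one piece remains, a forbidden subgraph appears. Lemmas~\ref{lem:bipath} and~\ref{lem:rotate} are versions of \cite[Lemma 8.6 and Proposition 8.9]{BL}.

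For $(3)\Rightarrow(1)$, our strategy is essentially that of \cite[Proposition 9.10]{BL}, and our sweeps correspond to the aligned searches of that paper. The simplification lies in the verification. We follow one intruder instead of the set of cleared vertices, so that the elementary symmetry of the game under time reversal can be used. Half of the strategy then needs no separate analysis, no quotient graphs are required, and both branch operations come for free.

Here is the plan of the paper.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:defs} defines the terms in Theorem~\ref{theo:main}.
\item Section~\ref{sec:lower} proves $(1)\Rightarrow(2)$.
\item Section~\ref{sec:build} proves $(2)\Rightarrow(3)$.
\item Section~\ref{sec:search} proves $(3)\Rightarrow(1)$.
\item Section~\ref{sec:further} contains closing remarks.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

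\subsection{Graph-theoretic notation}
We write $|G|$ for the number of vertices of $G$. For $W\subseteq V(G)$, the set $N(W)$ consists of the vertices outside $W$ that have a neighbor in $W$. A path may have just one vertex, and a $2$-connected graph has at least three.

We use two forms of Menger's theorem \cite[\S3.3]{Die}. In a $2$-connected graph, any two $2$-element vertex sets are joined by two disjoint paths. In any graph, two nonadjacent vertices that cannot be separated by deleting at most one other vertex are joined by two internally disjoint paths.

An \textbf{end-block} of a connected graph is a block containing at most one cut vertex. Since the blocks form a tree, a connected graph with a cut vertex has at least two end-blocks \cite[\S3.1]{Die}.

\subsection{Searches}
A \textbf{search} on $G$ is a sequence $(S_1,\dots,S_m)$ of sets of at most three vertices. A \textbf{route} for this search is a sequence of vertices $(x_s,\dots,x_t)$, where $1\le s\le t\le m$, in which consecutive terms are equal or adjacent and $x_i\notin S_i$ for all $i$. We say that the route is at $x_i$ on turn $i$. Note that a route may start late and end early.

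A search is \textbf{successful} if no route lasts from the first turn to the last. Thus $\insp(G)\le3$ exactly when $G$ has a successful search. A successful search restricts to a successful search on any subgraph.

\section{Statement of the classification}\label{sec:defs}

The notions in this section are those of \cite[Section 6]{BL}, with the word ``ring'' added for convenience.

\begin{defn}[Bipaths and rings]
A \textbf{bipath} is the union of two edge-disjoint paths that have the same two ends, have at least one more vertex in common, and visit their common vertices in the same order. The common vertices are called \textbf{primary}, and they cut the two paths into \textbf{primary paths}. A bipath is thus a string of two or more cycles. A \textbf{ring} is the union of two bipaths that have the same ends and no other common vertex. These ends are the \textbf{poles} of the ring.
\end{defn}

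\begin{defn}[Forbidden families]\label{def:families}
\leavevmode
\begin{itemize}
\item $\F_1$ is the set of subdivisions of $K_4$.
\item A member of $\F_2$ is the union of three bipaths that have the same ends and are otherwise disjoint.
\item A member of $\F_3$ is the union of a ring with poles $v_1,v_2$, a ring with poles $v_3,v_4$, a $v_1$--$v_3$ path $L_1$, and a $v_2$--$v_4$ path $L_2$. Each path meets the rings only in its ends, but the paths may meet each other. The rings are disjoint, except that $v_1=v_3$ or $v_2=v_4$ is allowed, the corresponding path then being a single vertex.
\end{itemize}
\end{defn}

\begin{remk}
One-vertex paths in $\F_3$ are implicit in \cite{BL} (see the proof of Proposition 8.11 there), and the theorem needs them. Glue two rings, each with four primary vertices, at one pole, and join the other two poles by an edge. The resulting graph has $\insp_t\ge4$ by Theorem~\ref{theo:lower}. Yet it contains no subdivision of $K_4$, only one vertex of degree at least $6$, and too few vertices of degree at least $4$ to contain two disjoint rings.
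\end{remk}

\begin{defn}[Decompositions]
A \textbf{two-terminal graph} $(G,a,b)$ is a graph with two distinct marked vertices, its \textbf{terminals}. The union of two edge-disjoint two-terminal graphs $H_1,H_2$ becomes a two-terminal graph in each of the following situations.
\begin{itemize}
\item \textbf{Series}, $H_1\circ_s H_2$. The terminals of the parts are $a,c$ and $c,b$, and $c$ is their only common vertex. The new terminals are $a,b$.
\item \textbf{Parallel}, $H_1\circ_p H_2$. Both parts have terminals $a,b$, and they have no other common vertex. The new terminals are $a,b$.
\item \textbf{Branch}, $H_1\circ_b H_2$. The parts have exactly one common vertex, which is a terminal of both. The new terminals are those of $H_1$, which we call the \textbf{trunk}.
\end{itemize}
A \textbf{generalized series-parallel decomposition}, or just a \textbf{decomposition}, is a rooted binary tree recording how a two-terminal graph is built from single edges by these operations. A decomposition of an unmarked graph is a decomposition for some choice of terminals.
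\end{defn}

In \cite{BL} the terminals are ordered, so there are two branch operations, one for each terminal of the trunk. This makes no difference, since either order at the root can be propagated down the tree.

\begin{defn}[Simple decompositions]
A two-terminal graph is \textbf{bridged} if some edge lies on every path between its terminals. The \textbf{complexity} of a decomposition is defined recursively. For a parallel composition it is the sum of the complexities of the parts. For a branch composition it is the complexity of the trunk. For a single edge or a series composition it is $0$ if the graph is bridged and $1$ if not. A decomposition is \textbf{simple} if the subtree rooted at each of its nodes has complexity at most $1$.
\end{defn}

Two observations will be used without further mention.
\begin{itemize}
\item A series composition is bridged if and only if one of its parts is, and a branch composition is bridged if and only if its trunk is. A parallel composition is never bridged.
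\item Combining two simple decompositions gives a simple decomposition, unless the operation is parallel and both have complexity $1$.
\end{itemize}

\section{Forbidden graphs need four inspections}\label{sec:lower}

\subsection{Long threads}
We begin with the counting criterion of \cite[Proposition 3.1]{BL}, in the form given in \cite{ASS}.

\begin{lemma}\label{lem:sizes}
If $\insp(\Gamma)\le3$ and $0\le i\le|\Gamma|-3$, then some set $W$ of exactly $i$ vertices has $|N(W)|\le2$.
\end{lemma}

\begin{proof}
Fix a successful search, and let $U_t$ be the set of possible positions of the intruder after $t$ inspections and $t$ moves. Then $U_0=V(\Gamma)$, and the last $U_t$ is empty. Take the first $t$ with $|U_t|\le i+2$. As $|U_{t-1}|\ge i+3$, we can choose $W\subseteq U_{t-1}\setminus S_t$ of size $i$. Now $W\cup N(W)\subseteq U_t$, so $|N(W)|\le 2$.
\end{proof}

A \textbf{core} is a subdivision of $K_4$, a ring, or a theta graph (three internally disjoint paths with the same ends). Its \textbf{junctions} are its vertices of degree at least $3$. Its \textbf{threads} are the paths that join two junctions and have no junction in their interior. A core is $2$-connected, has at least three threads, and \emph{remains $2$-connected when the interior of any one thread is deleted}.

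For the rest of this section, fix a graph $F$ and an $\ell$-subdivision $H$ of $F$ with $\insp(H)\le3$, where $\ell$ is sufficiently large in terms of $F$. The constants in $O(1)$ depend only on $F$. The junctions of a core in $H$ are vertices of $F$, so such a core has $O(1)$ threads, each of length at least $\ell$.

\begin{lemma}\label{lem:half}
Let $D\subseteq H$ be a core and let $P$ be a longest thread of $D$. Let $R\subseteq H$ be a path that starts at a vertex $a\in V(D)\setminus V(P)$ and has no other vertex in $D$. Then
\[
|D|+|R|\le 2|P|+O(1).
\]
\end{lemma}

\begin{proof}
Let $Q$ be a longest thread containing $a$, and put $\Gamma=D\cup R$. Suppose first that $|Q\cup R|\le|P|$.

Let $Z$ be a set of at most two vertices of $\Gamma$, not all of them junctions. We claim that some connected subgraph of $\Gamma-Z$ omits at most $|P|+1$ vertices of $\Gamma$. If $Z$ has at most one vertex in $D$, take $D-Z$. Otherwise $Z=\{y,z\}\subseteq V(D)$, where $z$ is interior to a thread $P'$. Delete the interior of $P'$ from $D$ to get $D'$, and recall that $D'-y$ is connected.
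\begin{itemize}
\item If $a\in P'$, take $D'-y$. It omits only $y$ and vertices of $P'\cup R$, and $|P'\cup R|\le|Q\cup R|\le |P|$.
\item If $a\notin P'$ and $y\ne a$, take $(D'-y)\cup R$. It omits only $y$ and vertices of $P'$.
\item If $a\notin P'$ and $y=a$, take $D-Z$. It is connected because both ends of $P'$ lie in $D'-y$.
\end{itemize}
This proves the claim.

Every vertex set $W$ is a union of components of $\Gamma-N(W)$. Hence, if $|N(W)|\le2$ and
\[
|P|+1<|W|<|\Gamma|-|P|-1,
\]
then $N(W)$ consists of junctions, by the claim. There are only $O(1)$ such sets $W$, since there are $O(1)$ choices for $N(W)$ and each leaves $O(1)$ components. By Lemma~\ref{lem:sizes}, every size in the displayed range is attained by one of them. Thus $|\Gamma|\le2|P|+O(1)$, as required.

It remains to rule out $|Q\cup R|>|P|$. In that case, shorten $R$ until $|Q\cup R|=|P|$. What we have just proved gives $|D\cup R|\le2|P|+O(1)$. But $D\cup R$ contains $Q\cup R$, the interior of $P$, and the interior of a third thread, so $|D\cup R|\ge2|P|+\ell-3$. This is impossible for large $\ell$.
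\end{proof}

\subsection{The three families}

\begin{theo}\label{theo:lower}
If $G$ has a subgraph $F\in\F_1\cup\F_2\cup\F_3$, then $\insp_t(G)\ge4$.
\end{theo}

\begin{proof}
Otherwise there is an $H$ as above, and it lies in the same family as $F$. It suffices to find $D,P,R$ as in Lemma~\ref{lem:half} with $|R|\ge|P|-O(1)$. The lemma then gives $|D|\le|P|+O(1)$, whereas a second thread of $D$ shows that $|D|\ge|P|+\ell-1$.

Suppose $H\in\F_1$, and let $Q$ be a longest thread of $H$. Deleting the interior of $Q$ leaves a theta graph $D$. Let $P$ be a longest thread of $D$. Lemma~\ref{lem:half}, applied to the core $H$ and a one-vertex path, gives $|H|\le2|Q|+O(1)$. Hence $|Q|\ge|D|-O(1)\ge|P|-O(1)$. The ends of $Q$ are interior to different threads of $D$, so one of them, $a$, is not on $P$. Let $R$ be $Q$ with its other end removed.

Suppose $H\in\F_2\cup\F_3$. Let $Q$ be a longest primary path in the three or four bipaths of $H$, and let $B$ be the bipath containing it. Two of the other bipaths form a ring $D$: in $\F_2$ the remaining two, and in $\F_3$ those of the ring not containing $B$. A longest thread $P$ of $D$ is a primary path, so $|P|\le|Q|$ and $P$ misses some pole $a$ of $D$. Either $a$ is an end of $B$, or one of $L_1,L_2$ leads from $a$ to an end of $B$. Go from $a$ to that end, cross $B$ by way of $Q$, and stop just before the other end of $B$. This path $R$ meets $D$ only in $a$, and $|R|\ge|Q|-1\ge|P|-1$.
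\end{proof}

\section{Building simple decompositions}\label{sec:build}

\subsection{Three lemmas}
The first lemma is a standard variant of a theorem of Dirac \cite{Dir}. We include a proof, whose last step also appears in \cite[Lemma 8.1]{BL}.

\begin{lemma}\label{lem:dirac}
Let $B$ be a $2$-connected graph containing no subdivision of $K_4$, and let $xy$ be an edge of $B$. Then some vertex other than $x$ and $y$ has degree $2$.
\end{lemma}

\begin{proof}
Choose distinct vertices $u,v$ and a component $C$ of $B-\{u,v\}$ that contains neither $x$ nor $y$, with $|C|$ minimum. A choice exists, as we may take $\{u,v\}=\{x,y\}$. If $|C|=1$ we are done, so assume $|C|\ge2$.

Let $H$ be the subgraph induced by $C$, $u$, and $v$, without the edge $uv$. If some $w\in C$ separated $u$ from $v$ in $H$, then any component of $C-w$ would be a component of $B-\{u,w\}$ or of $B-\{v,w\}$, contrary to minimality. So $H$ contains two internally disjoint $u$--$v$ paths. Take a shortest path in $C$ between their interiors. Finally, two disjoint paths from $\{x,y\}$ to $\{u,v\}$, together with the edge $xy$, form a $u$--$v$ path that avoids $C$. These four paths make up a subdivision of $K_4$, a contradiction.
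\end{proof}

\begin{lemma}\label{lem:bipath}
If $(H,a,b)$ has a decomposition of positive complexity, then $H$ contains a bipath with ends $a,b$.
\end{lemma}

\begin{proof}
First, any unbridged graph with a decomposition contains a cycle through its terminals or a bipath between them. This follows by induction. A parallel composition contains such a cycle. A branch composition has an unbridged trunk. In a series composition both parts are unbridged, and their cycles or bipaths join up to form a \emph{bipath}.

Now descend from the root of the given decomposition, passing to the trunk at a branch node and to a part of positive complexity at a parallel node. We arrive at an unbridged series composition with terminals $a,b$, which contains the required bipath.
\end{proof}

\begin{lemma}\label{lem:rotate}
Suppose $(H,a,b)$ and $(K,a,b)$ have simple decompositions and $H\circ_pK$ is defined. Then $H\cup K$ has a simple decomposition in which $a$ is one of the two terminals.
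\end{lemma}

\begin{proof}
We use induction on the number of edges of $H$. If $H$ is one edge, it has complexity $0$, and $H\circ_pK$ works. Otherwise $H=H_1\circ H_2$, where $\circ$ is one of the three operations. We may assume that $a\in H_1$ if $\circ=\circ_s$, and that $H_2$ has complexity $0$ if $\circ=\circ_p$. If $\circ=\circ_b$, then $H_1$ is the trunk. In each case $K'=K\circ H_2$ is defined, has a simple decomposition, and has the same terminals as $H_1$, one of which is $a$. Apply the induction hypothesis to $H_1$ and $K'$.
\end{proof}

\subsection{Greedy merging}

\begin{theo}\label{theo:build}
A connected graph $G$ with at least two vertices and no subgraph in $\F_1\cup\F_2\cup\F_3$ has a simple decomposition.
\end{theo}

\begin{proof}
A \textbf{tiling} is a family of edge-disjoint two-terminal graphs with union $G$, called \textbf{tiles}, such that every tile comes with a simple decomposition and any vertex lying in two tiles is a terminal of both. The single edges form a tiling. Take a tiling with as few tiles as possible, and suppose for a contradiction that it has at least two.

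Let $M$ be the graph whose vertices are the terminals of the tiles, with an edge $uv$ whenever some tile has terminals $u,v$. Call the edge \textbf{heavy} if there is more than one such tile. The graph $M$ is connected. Every tile contains a path between its terminals, so $G$ contains a subdivision of $M$. In particular, $M$ contains no subdivision of $K_4$. We establish four more properties of $M$.

\smallskip
(a) \emph{A heavy edge $uv$ has exactly two tiles, and their union contains a ring with poles $u,v$.}
All tiles with terminals $u,v$ have complexity $1$, or else two of them could be merged in parallel. By Lemma~\ref{lem:bipath}, each contains a bipath from $u$ to $v$. Three of them would give a member of $\F_2$.

\smallskip
(b) \emph{No vertex of $M$ has degree $1$.}
Suppose $u$ is the only neighbor of $v$, and let $K$ be the union of the one or two tiles at $v$. Using Lemma~\ref{lem:rotate} if there are two, give $K$ a simple decomposition with $u$ as a terminal. If $K=G$, we have a tiling with one tile. Otherwise $K$ meets the other tiles exactly in $u$, and we can attach it as a branch to one of them. Either way the number of tiles drops.

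\smallskip
(c) \emph{Every vertex of degree $2$ in $M$ lies on a heavy edge.}
Otherwise its two tiles could be merged in series.

\smallskip
(d) \emph{There are no distinct heavy edges $v_1v_2$ and $v_3v_4$ for which $M$ has both a $v_1$--$v_3$ path avoiding $v_2,v_4$ and a $v_2$--$v_4$ path avoiding $v_1,v_3$.}
Such paths use neither of the two heavy edges. The corresponding paths in $G$, together with the two rings from (a), would form a member of $\F_3$.

\smallskip
Let $B$ be any end-block of $M$. By (b) it is not a single edge, so it is $2$-connected. Apply Lemma~\ref{lem:dirac} to an edge of $B$, chosen to contain the cut vertex of $M$ in $B$ if there is one. This yields a vertex of $B$ that has degree $2$ in $M$, so $B$ contains a heavy edge $e$ by (c). By Menger's theorem and (d), it contains no other heavy edge. Applying Lemma~\ref{lem:dirac} to $e$, we find a vertex off $e$ that has degree $2$ in $B$. By (c), that vertex must have a neighbor outside $B$.

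Thus every end-block contains a heavy edge and a cut vertex of $M$ that is not on this edge. In particular, $M$ has two distinct end-blocks $B,B'$, with heavy edges $v_1v_2$, $v_3v_4$ and cut vertices $w,w'$, respectively. Go from $v_1$ to $w$ in $B-v_2$, then to $w'$, and then to $v_3$ in $B'-v_4$. This gives a $v_1$--$v_3$ path avoiding $v_2,v_4$. In the same way we get a $v_2$--$v_4$ path avoiding $v_1,v_3$, which contradicts (d).
\end{proof}

\section{Sweeping subdivisions}\label{sec:search}

\subsection{Sweeps}

\begin{defn}[Sweeps]
Given a search on a graph with marked vertices $a,b$, a \textbf{leak} is a route that starts on the first turn or at $b$, and ends on the last turn or at $a$. A search with no leak is a \textbf{sweep from $a$ to $b$}. A two-terminal graph $(G,a,b)$ is \textbf{sweepable} if, for every $\ell$, some $\ell$-subdivision of $G$ has a sweep from $a$ to $b$.
\end{defn}

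Every sweep is successful, so sweepable graphs have $\insp_t\le3$. Reversing time turns a sweep from $a$ to $b$ into a sweep from $b$ to $a$, so the order of the terminals is immaterial. Sweepability passes to subgraphs containing both terminals. Also, a subdivision of $G$ is sweepable if and only if $G$ is, because a long enough path can be cut into any given number of long paths.

To \textbf{run along} a path $p_0p_1\dots p_m$ whose interior vertices have degree $2$ is to inspect $\{p_{t-1},p_t\}$ on the $t$-th turn. A run has the following property:
\begin{enumerate}[label=\textup{(R)}]
\item If a route avoids $p_0,\dots,p_t$ on turn $t$ and is not at $p_0$ on turn $t+1$, then it avoids $p_0,\dots,p_{t+1}$ on turn $t+1$.
\end{enumerate}
Indeed, apart from $p_0$, it could only have reached $p_t$ or $p_{t+1}$, and both are inspected. When the path is the whole graph, (R) shows that the run is a sweep from $p_0$ to $p_m$. Hence a single edge is sweepable.

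\begin{lemma}\label{lem:local}
Let $H$ be a subgraph of $\Gamma$ in which no vertex except possibly $a$ and $b$ is incident with an edge outside $H$. Regard a sweep of $H$ from $a$ to $b$ as a search on $\Gamma$, and consider a route that starts on the first turn, at $b$, or outside $H$. Unless its first visit to $a$ is made along an edge outside $H$, it never visits $a$ and is not in $H$ on the last turn.
\end{lemma}

\begin{proof}
Suppose not. Stop the route at its first visit to $a$, or on the last turn if there is no such visit. Take its longest final segment that consists of pauses and moves along edges of $H$. This segment starts on the first turn or at $b$, so it is a leak in $H$.
\end{proof}

When a sweep is one phase of a longer search, we apply the lemma to the part of a route that falls within that phase.

\subsection{Amalgamation}

\begin{prop}\label{prop:series}
If $(H_1,a,c)$ and $(H_2,c,b)$ are sweepable, then so is $H_1\circ_sH_2$.
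\end{prop}

\begin{proof}
Take $\ell$-subdivisions that have sweeps, keeping the names $H_1,H_2$. Sweep $H_1$ from $a$ to $c$, and then $H_2$ from $c$ to $b$. Consider a route that starts on the first turn or at $b$. By Lemma~\ref{lem:local}, it does not visit $a$ in the first phase and is not in $H_1$ when that phase ends. In the second phase, therefore, it cannot make its first visit to $c$ along an edge of $H_1$. By the lemma again, it does not visit $c$ in this phase, so it stays out of $H_1$, and it is not in $H_2$ on the last turn. Hence it is not a leak.
\end{proof}

\begin{prop}\label{prop:bypass}
Let $(G,a,b)$, $(A,a,c)$, and $(B,d,b)$ be sweepable. Suppose that $A$ and $B$ are disjoint, that $A$ meets $G$ only in $a$, and that $B$ meets $G$ only in $b$. Then the union of $G$, $A$, $B$, and a new edge $cd$ is sweepable, with terminals $a,b$.
\end{prop}

\begin{figure}[ht]
\centering
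\begin{tikzpicture}
\draw (0,0) to[bend left=18] (5,0);
\draw (0,0) to[bend right=18] (5,0);
\draw (0,0) to[bend left=50] (0,1.5);
\draw (0,0) to[bend right=50] (0,1.5);
\draw (5,0) to[bend left=50] (5,1.5);
\draw (5,0) to[bend right=50] (5,1.5);
\draw[thick] (0,1.5) -- node[above]{$L$} (5,1.5);
\node at (2.5,0) {$G$};
\node at (0,0.75) {$A$};
\node at (5,0.75) {$B$};
\fill (0,0) circle (2pt) node[below left]{$a$};
\fill (5,0) circle (2pt) node[below right]{$b$};
\fill (0,1.5) circle (2pt) node[above left]{$c$};
\fill (5,1.5) circle (2pt) node[above right]{$d$};
\end{tikzpicture}
\caption{The graph of Proposition~\ref{prop:bypass}, with $cd$ subdivided into a path $L$.}
\end{figure}

\begin{proof}
Given $\ell$, we choose $\ell$-subdivisions in three steps, keeping the names of the graphs. First subdivide $A$ and $B$ so that they have sweeps, each of at most $r$ turns, say. Next subdivide $G$ so that it has a sweep and every edge becomes a path of length greater than $2^\Delta r$, where $\Delta$ is the maximum degree of $G$. Finally, replace $cd$ by a path $L$ whose length exceeds the number of turns in the sweep of $G$.

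Let $P_1,\dots,P_k$ be the subdivided edges of $G$ at $a$. To \textbf{hold} $a$ is to inspect it on every turn. The search has seven phases.
\begin{itemize}[leftmargin=7em]
\item[Phase 1.] Hold $a$ and, for $i=1,\dots,k$ in order, run along $P_i$ from $a$ for $2^{k-i}r$ turns.
\item[Phase 2.] Sweep $A$ from $a$ to $c$.
\item[Phase 3.] Hold $a$ and run along all of $L$ from $c$ to $d$.
\item[Phase 4.] Sweep $G$ from $a$ to $b$.
\item[Phases 5--7.] Construct Phases 1--3 with the roles of $(a,A,c)$ and $(b,B,d)$ exchanged, and perform the resulting sequence of inspections backwards.
\end{itemize}

\begin{claim}
A route that starts on the first turn or at $b$ does not visit $a$ in Phases 1--3, and is not in $A\cup L$ on the last turn of Phase 3.
\end{claim}

By (R), when the run along $P_i$ ends, the route avoids the first $2^{k-i}r+1$ vertices of $P_i$. (This stretch does not contain $b$.) Since $a$ is held, the stretch that the route must avoid shrinks by at most one vertex per turn during the remaining $(2^{k-i}-1)r$ turns of Phase 1. So at the end of that phase the route avoids the first $r+1$ vertices of every $P_i$.

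Phase 2 lasts at most $r$ turns, too few for the route to make its first visit to $a$ along some $P_i$. By Lemma~\ref{lem:local}, it does not visit $a$ in Phase 2 and is not in $A$ when that phase ends.

Write $L=p_0\dots p_m$, where $p_0=c$. The graph $A$ can be entered only at $a$, which is held in Phase 3, or at $c$. By induction and (R), the route avoids $A$ and $p_0,\dots,p_t$ on the $t$-th turn of Phase 3. This proves the claim.

\smallskip
Reversing time gives the mirror statement: \emph{a route that ends on the last turn or at $a$ does not visit $b$ in Phases 5--7, and is not in $B\cup L$ on the first turn of Phase 5.}

Now suppose there is a leak. By the claim it does not end before Phase 4, and by the mirror statement it does not start after Phase 4. During Phase 4 it cannot enter $A-a$ without first visiting $a$, since by the claim it would have to traverse all of $L$. So Lemma~\ref{lem:local}, applied to $G$, shows that the leak does not visit $a$ in Phase 4 and is not in $G$ when that phase ends. It therefore continues into Phase 5, and on the last turn of Phase 4 it lies outside $G\cup A$, that is, in $(B-b)\cup(L-c)$. One turn later it is in $B\cup L$, contrary to the mirror statement.
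\end{proof}

\begin{corl}\label{cor:branch}
A branch composition of sweepable graphs is sweepable.
\end{corl}

\begin{proof}
By symmetry, we may assume that $(A,a,c)$ is attached to the trunk $(G,a,b)$ at $a$. Apply Proposition~\ref{prop:bypass} with $B$ a new edge $db$, and then delete $d$.
\end{proof}

\subsection{Sweeping graphs with simple decompositions}
Say that $(K,a,b)$ \textbf{splits} if some subdivision of $K$ consists of disjoint sweepable graphs $(A,a,c)$ and $(B,d,b)$ together with the edge $cd$. Say that $(K,a,b)$ is \textbf{absorbable} if $G\circ_pK$ is sweepable whenever $(G,a,b)$ is sweepable and the composition is defined. Proposition~\ref{prop:bypass} says that every graph that splits is absorbable.

\begin{theo}\label{theo:search}
Suppose $(K,a,b)$ has a simple decomposition $T$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K$ is sweepable, and hence $\insp_t(K)\le3$;
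\item if $K$ is bridged, then it splits;
\item if $T$ has complexity $0$, then $K$ is absorbable.
\end{enumerate}
\end{theo}

\begin{proof}
We use induction on $T$. A single edge is sweepable, and subdividing it twice shows that it splits and so is absorbable.

Let $K=K_1\circ_sK_2$. Proposition~\ref{prop:series} gives (i). If $K$ is bridged, then by symmetry we may assume that $K_2$ is. So $K_2$ splits into graphs $A$ and $B$, where $A$ contains the common terminal of $K_1$ and $K_2$. Then $K$ splits into $K_1\circ_sA$ and $B$, which proves (ii). If $T$ has complexity $0$, then $K$ is bridged, so (iii) follows from (ii).

Let $K=K_1\circ_bK_2$. Corollary~\ref{cor:branch} gives (i). If $K$ is bridged, then $K_1$ is bridged and splits into graphs $A$ and $B$. Attaching $K_2$ as a branch to the one that contains the common terminal proves (ii). For (iii), note that $K_1$ is absorbable and $G\circ_pK=(G\circ_pK_1)\circ_bK_2$.

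Let $K=K_1\circ_pK_2$. As $T$ is simple, one of the parts has complexity $0$ and is therefore absorbable, which gives (i). Statement (ii) is vacuous. If $T$ has complexity $0$, then both parts are absorbable, and absorbing them one after the other gives (iii).
\end{proof}

Theorems~\ref{theo:lower}, \ref{theo:build}, and~\ref{theo:search} together prove Theorem~\ref{theo:main}.

\section{Further remarks}\label{sec:further}

The proof of Theorem~\ref{theo:build} uses minimality only to rule out the merges in (a), (b), and (c). One may therefore start from the single edges and perform these merges in any order. By Theorem~\ref{theo:main}, the process ends with one tile if and only if $\insp_t(G)\le3$, so this condition can be tested in polynomial time.

The lower bound depends on the fact that two vertices can separate a core in very few ways. It does not address the questions in \cite[Section 10]{BL} about larger values of $\insp_t$, such as whether $\insp_t(K_n)$ tends to infinity.

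\begin{thebibliography}{AFGP16}

\bibitem[AFGP16]{AFGP}
T.~V. Abramovskaya, F.~V. Fomin, P.~A. Golovach, and M.~Pilipczuk, \emph{How to hunt an invisible rabbit on a graph}, European J. Combin. \textbf{52} (2016), 12--26.

\bibitem[ASS25]{ASS}
J.~Althoetmar, J.~Schade, and T.~Sch\"urenberg, \emph{Complexity of firefighting on graphs}, arXiv:2505.11082 (2025).

\bibitem[BM26]{BM}
W.~Ben-Ameur and A.~Maddaloni, \emph{PSPACE-completeness of the Hunters and Rabbit game}, arXiv:2610.18537 (2026).

\bibitem[BL22]{BL}
A.~Bernshteyn and E.~Lee, \emph{Searching for an intruder on graphs and their subdivisions}, Electron. J. Combin. \textbf{29}(3) (2022), \#P3.9. Statement numbers refer to arXiv:2104.01739.

\bibitem[BW13]{BW}
J.~R. Britnell and M.~Wildon, \emph{Finding a princess in a palace: a pursuit-evasion problem}, Electron. J. Combin. \textbf{20}(1) (2013), \#P25.

\bibitem[Die17]{Die}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

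\bibitem[Dir52]{Dir}
G.~A. Dirac, \emph{A property of $4$-chromatic graphs and some remarks on critical graphs}, J. London Math. Soc. \textbf{27} (1952), 85--92.

\bibitem[Duf65]{Duf}
R.~J. Duffin, \emph{Topology of series-parallel networks}, J. Math. Anal. Appl. \textbf{10} (1965), 303--318.

\bibitem[Has14]{Has}
J.~Haslegrave, \emph{An evasion game on a graph}, Discrete Math. \textbf{314} (2014), 1--5.

\bibitem[SS26]{SS}
T.~Sch\"urenberg and M.~J. Stahlberg, \emph{Blindfolded pursuit with delays of your choice}, arXiv:2608.27347 (2026).

\end{thebibliography}

\end{document}
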